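\documentclass[12pt,aps,nopreprint,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newcommand{\Dmin}{D_{\text{min}}}
\newcommand{\Dl}{D_{\text{loop}}}
\newcommand{\Ds}{D_{\text{strobe}}}
\newcommand{\IS}{\text{IS}}
\newcommand{\kB}{k_{\text{B}}}
\newcommand{\eA}{\varepsilon_A}

\begin{document}

\title{A Quadratic Dissipation Law Above and Below the Ideal Glass Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textbf{The energy that a glass dissipates under cyclic strain depends on how the glass was made. Simulations have collapsed this dependence onto the square of a distance between inherent structures, but only above the ideal glass transition, and the relation has not been derived. Here, we prove that force balance bounds the stress difference between two inherent structures by their squared distance, with a coefficient set by the potential and the local elastic response. The configurational loss is thus bounded by a squared distance between loading and unloading, at any temperature, history, frequency, amplitude and system size. In three regimes of activated hopping the two are proportional, with explicit coefficients. The one-period distance used so far also bounds the loss for overdamped dynamics, but can underestimate it exponentially below a temperature set by the strain amplitude. A breakdown of the collapse therefore need not signal an ideal glass.}
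\end{abstract}

\maketitle

A system in equilibrium is specified by a few state variables, whereas a glass carries a record of its past \cite{berthier}. Cooling rate, aging and deformation decide which minima of the potential energy landscape (PEL) it visits \cite{debenedetti}. These minima, the inherent structures (IS), in turn govern its slow mechanical response. A variable that relates the loss angle $\delta$ to the IS without reference to the history would thus be valuable.

Yu et al.~\cite{yu2024} proposed such a variable, the IS minimal displacement. For two IS $X$ and $Y$ of $N$ atoms,
\begin{equation}\label{eq_D}
\Dmin^2(X,Y)=\frac1N\min_{P}\sum_{i=1}^N\big|\vec r^{\,Y}_{P(i)}-\vec r^{\,X}_i\big|^2 ,
\end{equation}
where $P$ permutes atoms of the same species. Comparing configurations one probing period apart, they found $\delta\propto\Dmin^b$ in supercooled liquids, with $b\approx2.0$ for the Kob-Andersen mixture and $b\approx2.8$ for Al$_{85}$Sm$_{15}$. Jiang, Gao and Yu \cite{jiang} extended the collapse to non-equilibrium glasses, with $b=2.02\pm0.03$ for the Kob-Andersen mixture. Both works interpret $b=2$ heuristically, as the mark of a harmonic barrier.

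Earlier simulations had correlated the damping with the number of jumping atoms \cite{yu2014}, and the shear modulus with the mean squared displacement \cite{saw}. On the theoretical side, the loss is known in linear response for two-level systems \cite{gilroy,damart} and for connected networks of IS \cite{blaber}. These theories assume equilibrium occupations and take the strain couplings as input. They do not relate the loss to a distance.

Moreover, the data of Ref.~\cite{jiang} scatter below the temperature $T_0$ at which the extrapolated relaxation time diverges. This was read as support for an ideal glass transition, whose existence is disputed \cite{hecksher}. It has remained open whether any dissipation--distance law survives below $T_0$.

In this work, we derive a law that does. It is an inequality for atomistic potentials, and it requires no assumption on the dynamics or on the shape of the barriers. We then determine when the one-period distance can be used in it, and compute the coefficient of proportionality for activated hopping. All results are analytical.

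We consider $N$ atoms in a periodic box of volume $V$, with $\rho=N/V$ and energy $U=\sum_iE_i$. The site energy $E_i$ depends on the vectors from atom $i$ to its neighbors within a cutoff $r_c$. In the IS considered, no atom has more than $z$ neighbors. As a function of any list of at most $2z$ such vectors, $E_i$ is three times continuously differentiable, with second and third derivatives bounded in operator norm by $M_2$ and $M_3$. Lennard-Jones and embedded-atom models have this form once they are smoothed at the cutoff and at singularities that the IS do not sample.

For two IS in the same box, we label the atoms by the optimal $P$ and write $\vec u_i$ for the displacements. Let $j$ run over the neighbors of $i$ in $X$ or in $Y$, and form the three lists
\begin{equation}\label{eq_lists}
\mathbf r_i=(\vec r^{\,X}_j-\vec r^{\,X}_i)_j,\qquad
\mathbf q_i=(\vec u_j-\vec u_i)_j,\qquad
\mathbf w_i=S\mathbf r_i+(\vec v_j-\vec v_i)_j .
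\end{equation}
In Eq.~\ref{eq_lists}, $S\vec r=r_y\vec e_x$ generates the shear, and $\vec v$ is the non-affine displacement of $X$ per unit strain \cite{lemaitre}. We assume that $\vec v$ exists, as it does at every non-degenerate minimum. The ratio $\Lambda_i=|\mathbf w_i|/|\mathbf r_i|$ is the local elastic strain per unit applied strain. We denote by $\Lambda$ its mean with weights $|\mathbf q_i|^2$. Whenever $\Dmin^2$ is averaged over pairs of IS, $\Lambda$ is averaged over the same pairs with weight $\Dmin^2$.

Our central result is that \emph{the shear stresses of any two IS in the same box obey}
\begin{equation}\label{eq_stress}
|\sigma(X)-\sigma(Y)|\le\rho K\Lambda\,\Dmin^2(X,Y),\qquad
K=8z\left(2M_2+\sqrt{z/2}\,r_cM_3\right).
\end{equation}
The displacements need not be small or localized, and $K$ does not depend on $N$. For configurations that are not in force balance, only a bound linear in $\Dmin$ would hold.

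Now apply the strain $\varepsilon(t)=-\eA\cos\omega t$, of period $t_\omega=2\pi/\omega$. The work per cycle, $W=V\oint\sigma\,d\varepsilon$, defines the loss modulus through $\langle W\rangle=\pi V\eA^2G''$, and $\sin\delta=G''/|G^*|$. Using the stress of the underlying IS in place of $\sigma$ gives the configurational parts $W_\IS$ and $G''_\IS$. We call the remainders $W_{\text{vib}}$ and $G''_{\text{vib}}$.

Each strain is passed twice per cycle, in an IS $X_\uparrow(\varepsilon)$ on loading and in an IS $X_\downarrow(\varepsilon)$ on unloading. With $X'_\uparrow$ the loading branch of the next cycle, we define
\begin{equation}\label{eq_loop}
\Dl^2=\int_{-\eA}^{\eA}\frac{d\varepsilon}{2\eA}\,\Dmin^2(X_\uparrow,X_\downarrow),\qquad
\Ds^2=\int_{-\eA}^{\eA}\frac{d\varepsilon}{2\eA}\,\Dmin^2(X_\uparrow,X'_\uparrow).
\end{equation}
The stroboscopic distance $\Ds$ is the parameter of Refs.~\cite{yu2024,jiang}, averaged over the starting point. The loop distance $\Dl$ is obtained from the same trajectories by the same algorithm. Since $W_\IS=V\int[\sigma(X_\uparrow)-\sigma(X_\downarrow)]\,d\varepsilon$, Eq.~\ref{eq_stress} gives $|W_\IS|\le2\eA K\Lambda N\Dl^2$ in every single cycle. Hence
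\begin{equation}\label{eq_main}
|G''_\IS|\le C\,\langle\Dl^2\rangle,\qquad C=\frac{2\rho K\Lambda}{\pi\eA}.
\end{equation}
Equation~\ref{eq_main} holds above and below $T_0$, for any history, period and amplitude, and for Newtonian as well as stochastic dynamics. It includes all elastic interactions between rearrangements.

Consequently, a power law $G''_\IS\propto\langle\Dl^2\rangle^{b/2}$ that extends to small distances, at fixed $\eA$ and bounded $\Lambda$, must have $b\ge2$. The exponents quoted above, although measured stroboscopically, respect this limit. The power two in Eq.~\ref{eq_stress} cannot be raised (see \textit{Supplementary Material}).

Where does the square come from? Let $\mathbf g_i=\nabla E_i$ and $H_i=\nabla^2E_i(\mathbf r_i)$. The virial formula reads
\[
V\sigma(X)=\sum_i\mathbf g_i(\mathbf r_i)\cdot S\mathbf r_i,\qquad
V\sigma(Y)=\sum_i\mathbf g_i(\mathbf r_i+\mathbf q_i)\cdot S(\mathbf r_i+\mathbf q_i).
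\]
In either IS, force balance means that $\sum_i\mathbf g_i\cdot(\vec a_j-\vec a_i)_j=0$ for every periodic field $\vec a$. Taking $\vec a=\vec v$ in $X$ and $\vec a=\vec v-S\vec u$ in $Y$, we may replace the last factor in both sums by $\mathbf w_i$. Furthermore, $\vec v$ is defined by the condition that straining $X$ preserves force balance to first order. Contracted with $\vec u$, this condition is $\sum_i\mathbf q_i\cdot H_i\mathbf w_i=0$. Therefore, exactly,
\begin{equation}\label{eq_identity}
V[\sigma(Y)-\sigma(X)]=\sum_i\big[\mathbf g_i(\mathbf r_i+\mathbf q_i)-\mathbf g_i(\mathbf r_i)-H_i\mathbf q_i\big]\cdot\mathbf w_i .
\end{equation}
Only the anharmonic part of the forces survives. This is an amorphous counterpart of Kanzaki's representation of a crystal defect by effective forces \cite{kanzaki}.

By Taylor's theorem, the bracket in Eq.~\ref{eq_identity} has norm at most $M_3|\mathbf q_i|^2/2$, and also at most $2M_2|\mathbf q_i|$. Each of the at most $2z$ listed bonds is no longer than $r_c$ in $X$ or in $Y$, so $|\mathbf w_i|\le\Lambda_i(\sqrt{2z}\,r_c+|\mathbf q_i|)$. The $i$th term is thus at most $(\sqrt{z/2}\,r_cM_3+2M_2)\Lambda_i|\mathbf q_i|^2$. Finally, the neighbor relation is symmetric and $|\vec u_j-\vec u_i|^2\le2u_i^2+2u_j^2$, so $\sum_i|\mathbf q_i|^2\le8zN\Dmin^2$. This proves Eq.~\ref{eq_stress}.

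Thermal motion improves Eq.~\ref{eq_main} at small amplitudes, and it also brings in $\Ds$. Suppose that the dynamics is overdamped Brownian motion, or Markovian hopping between IS, with detailed balance at each strain. Let $A$ bound $V|\sigma(X)-\sigma(Y)|$ for all IS at equal strain, and set
\[
T_\times=\eA A/\kB,\qquad x=T_\times/T .
\]
The initial distribution is arbitrary, provided its free energy is finite. We average the cycles $k=0,1,\dots$ with weights $n^k/(n+1)^{k+1}$, as a lock-in amplifier with a time constant of $n$ cycles would. We then prove in the \textit{Supplementary Material} that
\begin{align}
G''&\le x\,C\,\langle\Dl^2\rangle+G''_{\text{res}},\label{eq_thermal}\\
G''&\le 4x\cosh^2(2x)\,C\,\langle\Ds^2\rangle+G''_{\text{res}},\label{eq_strobe}
\end{align}
where $G''_{\text{res}}=2G''_{\text{vib}}+\Delta F/(\pi nV\eA^2)$. Here $\Delta F$ is at most the initial excess free energy. The aging term thus decays at least as $1/n$, however long the relaxation time is.

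The product $xC=2\rho K\Lambda A/(\pi\kB T)$ has no explicit dependence on the amplitude. For $T\gg T_\times$, the two distances therefore give the same quadratic bound up to a factor of four. For $T\ll T_\times$, Eq.~\ref{eq_main} still holds, while the coefficient in Eq.~\ref{eq_strobe} grows exponentially.

No general lower bound can accompany these results, because atoms can rearrange without changing the shear stress. To obtain equalities, we turn to the usual hopping model of the PEL \cite{gilroy,blaber}. A pair of IS $a,b$ has a stress dipole $A_{ab}=V(\sigma_a-\sigma_b)$ and a squared length $d_{ab}^2=N\Dmin^2(a,b)$, both independent of strain. The hopping rate is $k_{ab}^0\exp(\beta A_{ab}\varepsilon/2)$, with $\beta=1/\kB T$. Three regimes are solved in the \textit{Supplementary Material}.

The first is that of rare hops, on any finite network and with any occupations. Let $\eta$ be $t_\omega$ times the largest escape rate. Averaging over the two signs of the drive, we find at all temperatures and amplitudes
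\begin{equation}\label{eq_rare}
G''_\IS=\frac{2\rho}{\pi\eA}
\left[\frac{\overline{|A_{ab}|\,L(\beta|A_{ab}|\eA/2)}}{\overline{d_{ab}^2}}+O(\eta)\right]\langle\Dl^2\rangle ,
\end{equation}
together with $\langle\Ds^2\rangle=[2+O(\eta)]\langle\Dl^2\rangle$. Here $L=I_1/I_0$ is a ratio of modified Bessel functions, and the bars average over the hops that occur. The number of hops cancels, so the history enters only through the statistics of their dipoles and lengths.

The second is the linear response of independent two-level zones with common dipole $A$ and length $d$. If their broad distribution of rates produces a wing $G''_\IS\propto\omega^{-\alpha}$ with $0<\alpha<1$, then
\begin{equation}\label{eq_wing}
G''_\IS=c(\alpha)\frac{\rho A^2}{\kB Td^2}\langle\Ds^2\rangle,\qquad
c(\alpha)=\frac{\Gamma(1+\alpha)\sin(\pi\alpha/2)}{2(2\pi)^\alpha},
\end{equation}
and $\langle\Dl^2\rangle/\langle\Ds^2\rangle$ is a constant between $1/2$ and $1$. The period and the density of zones drop out. The spectral shape matters little, since $c\approx0.098$, $0.125$ and $0.080$ for $\alpha=0.2$, $0.5$ and $\alpha\to1$.

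The third is the low-temperature regime of a two-level zone. For $x\ge2$, in every cycle after the first,
\begin{equation}\label{eq_cold}
0\le\frac{N\langle\Dl^2\rangle}{d^2}-\frac{\langle W_\IS\rangle}{2\eA A}\le\frac{3+\ln 2x}{x},
\end{equation}
whatever the barrier, asymmetry, period and initial state. As $T\to0$, the relation $G''_\IS=2\rho A\langle\Dl^2\rangle/(\pi\eA d^2)$ thus holds with a vanishing error per zone. Its coefficient is the low-temperature limit of that in Eq.~\ref{eq_rare}.

In contrast, the stroboscopic distance can fail completely. Take a symmetric two-level zone with Arrhenius barrier $\eA A/4$. As $T\to0$, it switches forward at $\varepsilon=\eA/2$ and back at $-\eA/2$. It dissipates $\eA A$ per cycle and has $N\Dl^2=d^2/2$, yet $\Ds\to0$. Such hysteretic but reversible events were observed by Keim and Arratia, who estimated their contribution to $G''$ \cite{keim}. If the two thresholds are sharp, we obtain at all temperatures
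\begin{equation}\label{eq_fail}
G''_\IS\ge\frac{\rho A}{\pi\eA d^2}\sinh(x/2)\,\langle\Ds^2\rangle .
\end{equation}
An exponential factor in Eq.~\ref{eq_strobe} is therefore unavoidable.

These zones have no ideal glass transition, so a breakdown of the stroboscopic collapse is not by itself evidence for one. We have not shown that they cause the scatter in Ref.~\cite{jiang}; a dominant $G''_{\text{vib}}$, as suggested there, is also possible. For orientation, at the amplitude of $1.2\%$ used in Ref.~\cite{yu2024}, the reported $T_0$ of $390$--$540$~K would equal $T_\times$ for dipoles of about $3$--$4$~eV. The alternatives can be tested. A hysteretic crossover moves with $\eA$, and the missing loss reappears in $\Dl$. A vibrational one disappears when $G''_\IS$ replaces $G''$.

Some limits should be kept in mind. The constant $K$ is a worst-case value, and quantitative work should use Eq.~\ref{eq_identity}. The factor $\Lambda$ is a static, measurable quantity, but it can depend on the preparation. Near an instability at strain $\varepsilon_c$ it grows as $(\varepsilon_c-\varepsilon)^{-1/2}$ \cite{maloney}, which is integrable over a cycle. Finally, $A$ grows with the size of the box. Equations~\ref{eq_thermal} and \ref{eq_strobe} are thus informative for a small cell, or for any number of independent cells, over which they add. Equation~\ref{eq_main} has no such restriction.

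In summary, force balance makes stress differences between inherent structures at most quadratic in their minimal displacement. Measured across the hysteresis loop, this displacement bounds the configurational loss of a glass at every temperature and for every history, and determines it in the hopping regimes solved here. The relation between dissipation and configurational distance therefore does not end at $T_0$.

\section*{Supplementary Material}

\textit{Optimality of the power in Eq.~\ref{eq_stress}.}
Take a film, periodic in the shear plane, that has two non-degenerate IS of different stress. Stack many copies, far enough apart that they neither interact nor exchange atoms in the optimal matching. Switching a fraction $p$ of the films produces a stress difference and a $\Dmin^2$ that are both proportional to $p$, at fixed $\rho$, $K$ and $\Lambda$. Letting $p\to0$ excludes every power above two.

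\medskip
\textit{Proof of Eq.~\ref{eq_thermal}.}
Brownian atoms are convected with the box, and the smoothed potential makes $W$ bounded. Let $\mu_{\text{eq}}$ be the Gibbs distribution at strain $-\eA$. For a distribution $\mu$, the excess free energy is $F[\mu]=\kB T\int\mu\ln(\mu/\mu_{\text{eq}})\ge0$. Write $Z_t$ for the full configuration, $\gamma$ for its path over one cycle, and $\tilde\gamma$ for the time-reversed path.

Since $\varepsilon(t_\omega-t)=\varepsilon(t)$, both $W$ and $W_\IS$ are odd under time reversal. We use the Crooks relation \cite{crooks,chetrite}: for such a protocol, the law of paths started from $\mu_{\text{eq}}$ obeys $\mathcal P_{\text{eq}}[\tilde\gamma]=e^{-\beta W[\gamma]}\mathcal P_{\text{eq}}[\gamma]$.

Let $\mu_k$ be the distribution at the start of cycle $k$. Let $\mu$ and $\mu'$ be the weighted averages of $\mu_k$ and $\mu_{k+1}$. The weights imply
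\begin{equation}\tag{S1}\label{eq_mix}
(n+1)\mu=\mu_0+n\mu' .
\end{equation}
The second law gives $F[\mu_k]\le F[\mu_0]+k\sup|W|$, so $F[\mu]$ is finite by convexity. Put $f=\mu/\mu_{\text{eq}}$. By Eq.~\ref{eq_mix}, $\ln f$ is integrable under $\mu_0$ and $\mu'$. The averaged path law is $\mathcal P=f(Z_0)\mathcal P_{\text{eq}}$, so that
\[
\mathcal P[\tilde\gamma]=e^{-\Sigma}\mathcal P[\gamma],\qquad
\Sigma=\beta W+\ln f(Z_0)-\ln f(Z_{t_\omega}).
\]
Equation~\ref{eq_mix} gives $\mu-\mu'=(\mu_0-\mu)/n$, and Gibbs' inequality gives $\int\mu_0\ln f\le\beta F[\mu_0]$. Hence
\begin{equation}\tag{S2}\label{eq_entropy}
\langle\Sigma\rangle\le\beta\langle W\rangle+\beta\Delta F/n,\qquad
\Delta F=F[\mu_0]-F[\mu]\le F[\mu_0].
\end{equation}

Within a pair $\{\gamma,\tilde\gamma\}$, the two paths have probabilities $(1\pm m)/2$, where $m=\tanh(\Sigma/2)$. Every odd quantity $J$ therefore obeys $\langle J\rangle=\langle Jm\rangle$. This pairing is the device behind fluctuation-theorem uncertainty relations \cite{merhav,hasegawa}, and the control of aging by released free energy goes back to Ref.~\cite{cdk}. With $w=\beta W_\IS$, we apply it to $J=2w-\Sigma$ and use Eq.~\ref{eq_entropy}:
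\begin{equation}\tag{S3}\label{eq_key}
\beta\pi V\eA^2\,(G''-G''_{\text{res}})\le\langle(2w-\Sigma)m\rangle .
\end{equation}
The quantity $(2w-\Sigma)m$ is positive only if $\Sigma$ lies between $0$ and $2w$. In that case it is at most $(2|w|-|\Sigma|)|\Sigma|/2\le w^2/2$. Since $|w|\le2x$, the right side of Eq.~\ref{eq_key} is at most $x\langle|w|\rangle\le2x\beta\eA K\Lambda N\langle\Dl^2\rangle$. This is Eq.~\ref{eq_thermal}.

\medskip
\textit{Proof of Eq.~\ref{eq_strobe}.}
Wherever $(2w-\Sigma)m>0$, we have $|\Sigma|\le4x$ and thus $(1-m^2)\cosh^2(2x)\ge1$. So, on every path,
\begin{equation}\tag{S4}\label{eq_point}
(2w-\Sigma)m\le\tfrac12\cosh^2(2x)\,w^2(1-m^2).
\end{equation}
Let $\sigma_t$ be the IS stress. For $0<t<t_\omega/2$, let $s_t$ be the conditional mean of $\sigma_{t+t_\omega}$ given the midpoint $Z_{t_\omega/2}$. By the Markov property and periodicity, it is the same function of the midpoint in every cycle. Define
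\[
B[\gamma]=V\int_0^{t_\omega/2}(\sigma_t-s_t)\,\dot\varepsilon\,dt .
\]
Time reversal fixes the midpoint, so $B[\gamma]-B[\tilde\gamma]=W_\IS$. The variance of $B$ within a pair is then $W_\IS^2(1-m^2)/4$. It cannot exceed the mean of $B^2$ within that pair, whence
\begin{equation}\tag{S5}\label{eq_var}
\langle w^2(1-m^2)\rangle\le4\beta^2\langle B^2\rangle .
\end{equation}
By the Markov property, $\sigma_t-s_t$ is the conditional mean of $\sigma_t-\sigma_{t+t_\omega}$ given the path up to the midpoint. The Cauchy--Schwarz and Jensen inequalities yield
\begin{equation}\tag{S6}\label{eq_B}
\langle B^2\rangle\le2\eA\int_0^{t_\omega/2}V^2\langle(\sigma_t-\sigma_{t+t_\omega})^2\rangle\,\dot\varepsilon\,dt
\le4\eA^2AK\Lambda N\langle\Ds^2\rangle .
\end{equation}
In the last step, one factor was bounded by $A$ and the other by Eq.~\ref{eq_stress}. Inserting Eqs.~\ref{eq_point}--\ref{eq_B} into Eq.~\ref{eq_key} gives Eq.~\ref{eq_strobe}.

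\medskip
\textit{Proof of Eq.~\ref{eq_rare}.}
Let $\mu_a$ be the occupations at the start of the cycle, and take $\varepsilon=\mp\eA\cos\omega t$ with equal probability. Set
\[
\nu_{ab}=\mu_ak^0_{ab}\int_0^{t_\omega}e^{\beta A_{ab}\varepsilon/2}\,dt
=\mu_ak^0_{ab}t_\omega I_0(\beta A_{ab}\eA/2),\qquad \nu=\sum_{a,b}\nu_{ab}.
\]
The bars in Eq.~\ref{eq_rare} denote averages with weights $\nu_{ab}/\nu$. Over two periods, the probability of two or more hops is at most $4\eta\nu$. A lone hop $a\to b$ has probability density $\mu_ak^0_{ab}e^{\beta A_{ab}\varepsilon(t)/2}$ in time, multiplied by a survival factor between $e^{-2\eta}$ and $1$.

A lone hop at strain $\varepsilon_*$ in the first period gives $W_\IS=A_{ab}(\varepsilon_*\pm\eA)$ and $N\Dl^2=d_{ab}^2(\eA\pm\varepsilon_*)/(2\eA)$. Apart from the survival factor, $\varepsilon_*$ has the same distribution for both signs, with mean $\eA L(\beta A_{ab}\eA/2)$. As $L$ is odd,
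\[
\langle W_\IS\rangle=\nu\eA\Big[\,\overline{|A_{ab}|L(\beta|A_{ab}|\eA/2)}+O(\eta)\Big],\qquad
N\langle\Dl^2\rangle=\frac\nu2\Big[\,\overline{d_{ab}^2}+O(\eta)\Big].
\]
Any window of length $t_\omega$ within the two periods contains a lone hop $a\to b$ with probability $\nu_{ab}[1+O(\eta)]$. Hence $N\langle\Ds^2\rangle=\nu[\,\overline{d_{ab}^2}+O(\eta)]$. Taking ratios proves the claim. The error constants depend only on the $A_{ab}$ and $d_{ab}$.

\medskip
\textit{Proof of Eq.~\ref{eq_wing}.}
A zone with equilibrium occupation $p$ and relaxation rate $\lambda$ contributes the Debye term $\beta A^2p(1-p)\,\omega\lambda/(\omega^2+\lambda^2)$ to $VG''_\IS$ \cite{gilroy}. It contributes $2d^2p(1-p)(1-e^{-\lambda t})$ to $N\langle\Dmin^2\rangle$ at lag $t$. The wing corresponds to weights $p(1-p)$ distributed as $\lambda^{-1-\alpha}d\lambda$, and
\[
\int_0^\infty\frac{\omega\lambda^{-\alpha}\,d\lambda}{\omega^2+\lambda^2}=\frac{\pi\omega^{-\alpha}}{2\cos(\pi\alpha/2)},\qquad
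\int_0^\infty\frac{1-e^{-\lambda t}}{\lambda^{1+\alpha}}\,d\lambda=\frac{\Gamma(1-\alpha)}{\alpha}\,t^\alpha .
\]
Setting $t=t_\omega$ and using $\Gamma(1-\alpha)\Gamma(1+\alpha)=\pi\alpha/\sin\pi\alpha$ gives $c(\alpha)$. Averaging over the lags in Eq.~\ref{eq_loop} gives $\langle\Dl^2\rangle/\langle\Ds^2\rangle=\frac12\int_0^\pi(\phi/\pi)^\alpha\sin\phi\,d\phi$, which lies between $1/2$ and $1$.

\medskip
\textit{Proof of Eq.~\ref{eq_cold}.}
Call the states $0$ and $1$, with $A=A_{01}>0$, and let $y=\beta A(\varepsilon+\eA)\in[0,2x]$. Let $P_{ab}(y)$ be the probability that $X_\uparrow=a$ and $X_\downarrow=b$. The two terms in Eq.~\ref{eq_cold} are the averages over $y$ of $P_{01}+P_{10}$ and $P_{01}-P_{10}$. Their difference is $x^{-1}\int_0^{2x}P_{10}\,dy\ge0$.

The dynamics amounts to redrawing the state, at rate $k_{01}+k_{10}$, from the instantaneous equilibrium. There, state $1$ has a probability $p(y)$ with $p'=p(1-p)$. Let $R_-$ be the integral of the rate $k_{10}$ over the excursion below $y$ that precedes $X_\uparrow$. Let $R_+$ be its integral over the excursion above $y$ that follows.

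For $X_\uparrow=1$, either no redraw occurs in the first excursion or the last redraw gives $1$. This has probability at most $e^{-R_-}+p(y)$. The conditional probability that $X_\downarrow=0$ is at most $R_+$, and also at most $1-p(y)$. Using $e^{-R}\le1/(eR)$,
\[
P_{10}\le\min\{1,R_+/(eR_-)\}+p(1-p).
\]
Now $k_{10}=\kappa\omega e^{-y/2}$ for a constant $\kappa$, so $R_+\le2\pi\kappa e^{-y/2}$. For $y\ge1$, the first excursion contains the phases $|\omega t|\le\sqrt{2/x}$, on which $k_{10}\ge\kappa\omega e^{-1/2}$. Thus $R_-\ge2\kappa\sqrt{2/(ex)}$, and
\[
R_+/(eR_-)\le\pi\sqrt{x/(2e)}\,e^{-y/2}\le\sqrt{2x}\,e^{-y/2}.
\]
For $y<1$ and $x\ge2$, the last expression exceeds $1$. Therefore
\[
\int_0^{2x}P_{10}\,dy\le\int_0^\infty\min\{1,\sqrt{2x}\,e^{-y/2}\}\,dy+1=\ln 2x+3 .
\]

\medskip
\textit{Proof of Eq.~\ref{eq_fail}.}
Let the symmetric zone be frozen for $|\varepsilon|<\eA/2$ and equilibrate instantly otherwise. This is a limit of rates obeying detailed balance. Inside the window, state $1$ has probability $(1+e^{x/2})^{-1}$ on loading and $(1+e^{-x/2})^{-1}$ on unloading. Outside it, the two probabilities agree. So $\langle W_\IS\rangle=\eA A\tanh(x/4)$.

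States one period apart are independent, and they differ with probability at most $1/[2\cosh^2(x/4)]$. Hence $N\langle\Ds^2\rangle\le d^2/[2\cosh^2(x/4)]$. The ratio of the two expressions gives Eq.~\ref{eq_fail}.

\end{document}
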